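\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{obs}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{note}{Note}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{Optimal Accuracy for Privacy-Aware Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents who care about privacy may lie to a mechanism that would otherwise be truthful. Nissim, Orlandi, and Smorodinsky showed that every objective of sensitivity one can nevertheless be implemented with additive error $O(n^{(1+\alpha)/2}\sqrt{|S|\ln(n|S|)/g})$. Here $S$ is the set of alternatives, $g$ is a utility gap, and all but $n^\alpha$ of the $n$ agents have privacy valuations at most $n^\alpha$. We improve this bound and determine the optimal error. Our results are as follows.
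\begin{itemize}
\item {\bf A better generic mechanism:} For agents with a common utility function and type set $T$, the factor $|S|\ln(n|S|)$ can be replaced by $\min\{|S|,|T|\}\ln|S|$. For a given type set, the dependence on the number of alternatives thus drops from polynomial to logarithmic.
\item {\bf A matching lower bound:} The new bound is optimal up to a universal constant, in all its parameters at once. This holds for every population of privacy valuations, and against all finite mechanisms, truthful or not.
\item {\bf No gap and no admissibility:} For arbitrary utilities and valuations, we give a formula for the optimal error on the hardest objective, again up to a universal constant.
\item {\bf Individual objectives:} For each fixed utility function and additive objective, the optimal error is zero or of order $n^\alpha$, $n^{(1+\alpha)/2}$, or $n$, and we tell which. Pricing a digital good has order $n^{(1+\alpha)/2}$.
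\end{itemize}
\end{abstract}

\section{Introduction}

The outcome of a mechanism is public, and it carries information about the private types from which it was computed. An agent who is harmed by this leakage has a reason to misreport. Xiao~\cite{Xiao} showed that the reason can persist even when the mechanism is differentially private and is truthful in the usual sense.

Nissim, Orlandi, and Smorodinsky~\cite{NOS} proposed a model that assumes very little about the harm. If the mechanism is $\epsilon$-differentially private, agent $i$ loses some unknown amount between $0$ and $v_i\epsilon$, where $v_i$ is her \emph{privacy valuation}. Their main theorem implements any objective of sensitivity $\Delta f$ with additive error
\begin{equation}\label{eq:old}
O\Bigl(\Delta f\, n^{(1+\alpha)/2}\sqrt{|S|\ln(n|S|)/g}\Bigr).
\end{equation}
It has two hypotheses. First, the population is $(\alpha,1-\alpha)$-admissible, where \emph{$(\alpha,\beta)$-admissible} means that at most $n^{1-\beta}$ valuations exceed $n^\alpha$. Second, there is a \emph{utility gap} $g$: for every possible lie, there is an alternative at which reacting in accordance with the lie costs at least $g$.

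To our knowledge, (\ref{eq:old}) has remained the best generic bound in this model, and no matching lower bound was known. It is vacuous once $|S|\ge n$, as is common when alternatives are combinatorial objects. We ask which parts of the bound, and which of its hypotheses, are inherent.

\subsection{Our Contributions}

\paragraph{The Optimal Generic Bound}
Suppose that the gap is $g$ and that the agents have at most $d$ different utility functions. Since preferences are encoded in types, $d=1$ in the usual applications, including the pricing problem of~\cite{NOS}. Put
$$D=\min\{|S|,\,d|T|\},\qquad k(v)=|\{i:v_i>v\}|.$$
We prove that for every population the best error that can be guaranteed is
\begin{equation}\label{eq:new}
\Theta\Bigl(\Delta f\cdot\min\Bigl\{n,\ \min_{v\ge1}\Bigl[k(v)+\sqrt{nvD\ln|S|/g}\,\Bigr]\Bigr\}\Bigr),
\end{equation}
with universal constants (Theorems~\ref{thm:upper} and~\ref{thm:tight}). Under the hypotheses of~\cite{NOS} this gives error
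$$O\Bigl(\Delta f\,n^{(1+\alpha)/2}\sqrt{D\ln|S|/g}\Bigr),$$
and $(\alpha,\frac{1-\alpha}2)$-admissibility already suffices.

The main step of the upper bound is a stronger deterrent. The mechanism of~\cite{NOS} occasionally picks a uniformly random alternative, which charges a liar $g/|S|$. Picking one alternative for each possible lie would charge about $g/|T|^2$. We show that lotteries over reactions can charge every lie $g/(2|T|-2)$, which is optimal within a factor of two. The proof regards a distribution over lies as a Markov chain on types, and answers it with a harmonic function of that chain.

\paragraph{Arbitrary Utilities}
We then drop both hypotheses. Theorem~\ref{thm:char} determines, for any utility functions and valuations, the optimal error on the hardest objective. The error has three sources: agents who are given up on, noise added for privacy, and probability moved away from a good alternative in order to deter lies. A simple mechanism balances the three, and no finite mechanism does better by more than a constant factor.

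\paragraph{Additive Objectives}
A particular objective may be easier than the hardest one. Theorem~\ref{thm:additive} gives the exact order of the error for each fixed objective that is a sum over agents. In particular, the exponent obtained in~\cite{NOS} for digital goods cannot be improved. We do not classify individual non-additive objectives.

\subsection{Other Related Work}

The idea of combining the exponential mechanism of McSherry and Talwar~\cite{MT} with restrictions on the agents' reactions is due to Nissim, Smorodinsky, and Tennenholtz~\cite{NST}. Our construction follows it, as does that of~\cite{NOS}. For agents who do not value privacy, the survey of Pai and Roth~\cite{PR} already states the bound of~\cite{NST} without the factor $\ln n$, and we claim no novelty for removing that factor.

Lotteries that elicit preferences appear in virtual implementation~\cite{AM} and in the responsive lotteries of Feige and Tennenholtz~\cite{FT}. Fiat, Karlin, Koutsoupias, and Vidali~\cite{FKKV} optimize the penalty for lying when payments are available. Like them, we use implementation in undominated strategies~\cite{BLP}. The Markov chain inequality inside Lemma~\ref{lem:margin} is essentially Tetali's extension of Foster's theorem~\cite{Tetali}. We derive it by the known comparison of a chain with its symmetrization (see~\cite{GL}). Our contribution there is its use for incentives.

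Chen, Chong, Kash, Moran, and Vadhan~\cite{CCKMV} assume more about privacy costs, which they bound outcome by outcome, and give mechanisms for specific welfare problems. Our lower bounds concern the model of~\cite{NOS} and are not claimed for theirs. Ghosh and Roth~\cite{GR} and Nissim, Vadhan, and Xiao~\cite{NVX} prove lower bounds for the different problem of buying verified data.

\section{Preliminaries}

The sets $T$ of types, $S$ of alternatives, and $R$ of reactions are finite, with $|T|,|S|\ge2$. There are $n\ge4$ agents. We write $\Delta(S)$ for the set of distributions on $S$. Two vectors are \emph{neighbors} if they differ in one entry.

\begin{definition}[\cite{DMNS}]
A map $x\mapsto p_x\in\Delta(S)$ is \emph{$\epsilon$-differentially private} if $p_x(s)\le e^\epsilon p_{x'}(s)$ for all $s$ and all neighbors $x,x'$.
\end{definition}

The next two statements are standard; see Appendix~\ref{app}.

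\begin{lemma}\label{lem:dp}
Let $p,p'$ be the values of an $\epsilon$-differentially private map at two neighbors. Then $\|p-p'\|_1\le2\epsilon$. If $\epsilon\le2$, then also $\|p-p'\|_1\le7\epsilon(1-p(s_0))$ for every $s_0\in S$.
\end{lemma}

\begin{theorem}[Exponential mechanism~\cite{MT}]\label{thm:exp}
Suppose that $|f(t,s)-f(t',s)|\le1$ for all $s$ and all neighbors $t,t'$. Choosing $s$ with probability proportional to $\exp(\epsilon f(t,s)/2)$ is $\epsilon$-differentially private, and gives $\E f(t,s)\ge\max_{s'}f(t,s')-2\ln|S|/\epsilon$.
\end{theorem}

We also use one fact about electrical networks. Given positive conductances $C_{yz}=C_{zy}$ on the pairs of elements of $T$, the \emph{effective resistance} between $a\ne b$ is defined by
$$\frac1{\Res(a,b)}=\min\Bigl\{\sum_{\{y,z\}}C_{yz}(h(y)-h(z))^2\ :\ h(a)=1,\ h(b)=0\Bigr\}.$$

\begin{theorem}[Foster~\cite{Foster}]\label{thm:foster}
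$\sum_{\{a,b\}}C_{ab}\Res(a,b)=|T|-1$.
\end{theorem}

\section{The Model}

\paragraph{The Objective Function}
We divide the objective by its sensitivity $\Delta f$. Thus an \emph{objective} is a function $f:T^n\times S\to[0,n]$ that changes by at most $1$ when one type changes. Let $\opt(t)=\max_sf(t,s)$. The \emph{regret} of $s$ at $t$ is $\opt(t)-f(t,s)$.

\paragraph{The Mechanism}
Each agent $i$ sends a message $x_i$ from a finite set $X_i$. The mechanism is \emph{direct} if $X_i=T$. Given $x$, it randomly selects an alternative $s$ and, for each agent, a nonempty set of allowed reactions. An agent of type $a$ picks her best allowed reaction $r$ and receives $u_i(a,s,r)\in[-1,1]$. Let $U_i(a,x)$ be the expectation of this utility. As in~\cite{NOS}, only $s$ is public. Let $\epsilon(M)\in[0,\infty]$ be the least privacy parameter of the map from $x$ to the distribution of $s$.

\paragraph{Privacy-Aware Agents}
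The total utility of agent $i$ is $U_i(a,x)-c_i(a,x)$. All that the designer knows about the real-valued information cost $c_i$ is that
$$0\le c_i(a,x)\le v_i\,\epsilon(M).$$
In particular, a misreport may save up to $v_i\epsilon(M)$, exactly as in the truthfulness analysis of~\cite{NOS}. Valuations serve only as upper bounds, and we take them to be at least $1$.

\paragraph{The Error}
A message is \emph{plausible} for type $a$ of agent $i$ if it is undominated for some permitted cost function. Every type has a plausible message. Our proofs work whether dominance is weak or strict, and by pure or by mixed strategies.

\begin{definition}
The \emph{error} of a mechanism is the largest expected regret at $t$ on input $x$, over all $t$ and $x$ such that each $x_i$ is plausible for $t_i$.
\end{definition}

In~\cite{NOS}, agents for whom truthtelling is strictly dominant are assumed to be truthful, and the others may act arbitrarily. The upper bounds of Section~\ref{sec:generic} hold in that sense. The error in that sense is at least the error defined above, so our lower bounds apply to it too. They hold even if the designer knows every $v_i$.

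\subsection{Warmup: A Poll Where Deterrence Is Costly}

Our general lower bounds use the full freedom in the cost functions. The following example shows that, for truthful mechanisms, a very simple cost already forces the exponent in~(\ref{eq:old}).

\begin{example}
Let $T=R=\{0,1\}$, $S=\{0,1,*\}$, and $f(t,s)=|\{i:t_i=s\}|$. Let $u_i(a,*,a)=g\le1$, and let all other utilities be zero. An agent suffers a harm of $v\ge1$ whenever the published outcome equals her type.
\end{example}

This cost is permitted: after subtracting its minimum over the agent's own messages, the expected harm lies in $[0,v\epsilon(M)]$. Suppose that a truthful mechanism has error at most $E$, where $0<E\le n/8$. The regret of $*$ is at least $n/2$, so $\Pr[s=*]\le2E/n$ on every input. An agent of type $1$ must not gain by reporting $0$. Hence changing one report from $0$ to $1$ raises $\Pr[s=1]$ by at most $2gE/(nv)$.

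On the other hand, $\Pr[s=1]\le1/4$ when there are at most $n/2-2E$ ones, and $\Pr[s=1]\ge3/4$ when there are at least $n/2+2E$. Therefore $(4E+2)\cdot2gE/(nv)\ge1/2$, and $E=\Omega(\sqrt{nv/g})$.

\section{A Generic Construction}\label{sec:generic}

\paragraph{Menus and Margins}
A \emph{menu} $\rho$ specifies a distribution $\rho(\cdot\mid b,s)$ over reactions for each declared type $b$ and alternative $s$. Suppose that $s$ is drawn from a fixed $p\in\Delta(S)$ and the reaction is imposed according to $\rho$. By declaring $b$, an agent $i$ of type $a$ then loses
$$L_i(p,\rho;a,b)=\sum_{s,r}p(s)\bigl(\rho(r\mid a,s)-\rho(r\mid b,s)\bigr)u_i(a,s,r).$$
The \emph{margin} of $p$ for agent $i$ is $\gamma_i(p)=\max_\rho\min_{a\ne b}L_i(p,\rho;a,b)$.

\begin{obs}\label{obs:mix}
If $p\ge\delta p'$ pointwise, then any menu for $p'$ yields a menu for $p$ with all losses multiplied by $\delta$. In particular, $\gamma_i(p)\ge\delta\gamma_i(p')$.
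\end{obs}

Indeed, on outcome $s$ use the given menu with probability $\delta p'(s)/p(s)$, and otherwise impose a fixed reaction.

\paragraph{The Cost of Deterrence}
For a set $P$ of agents and $\epsilon>0$, call $p$ \emph{$(P,\epsilon)$-deterring} if $\gamma_i(p)\ge v_i\epsilon$ for all $i\in P$. Let
$$\kappa(P,\epsilon)=\max_{s_0\in S}\ \min\{1-p(s_0): p\mbox{ is $(P,\epsilon)$-deterring}\},$$
and let $\kappa(P,\epsilon)=1$ if there is no such $p$. Each inner minimum is a linear program in the variables $p(s)$ and $p(s)\rho_i(r\mid b,s)$. Define
\begin{equation}\label{eq:Lambda}
\Lambda=\inf_{P,\ \epsilon>0}\Bigl[(n-|P|)+\frac{\ln|S|}{\epsilon}+n\,\kappa(P,\epsilon)\Bigr].
\end{equation}
This quantity depends on the utilities and valuations but not on $f$. Taking $P=\emptyset$ shows that $\Lambda\le n$. Since margins are at most $2$, it is positive.

\subsection{The Construction}

Fix $P$ and $\epsilon$ for which a deterring distribution exists. For each $s_0$ choose a deterring $p^{s_0}$ with $1-p^{s_0}(s_0)\le\kappa(P,\epsilon)$, and menus $\rho_i^{s_0}$ that attain its margins. On declarations $t'\in T^n$, the mechanism $M$ acts as follows.
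\begin{enumerate}
\item Choose a tentative alternative $s_0$ by the exponential mechanism with privacy parameter $\epsilon/4$.
\item Draw $s$ from $p^{s_0}$ and publish it.
\item For each $i$ independently, impose a reaction drawn from $\rho_i^{s_0}(\cdot\mid t'_i,s)$.
\end{enumerate}
Agent $i$ affects $s$ and the other agents' reactions only through $s_0$. All of these together are therefore $\epsilon/4$-differentially private in her message, and hence in the pair $(t_i,v_i)$. This holds whether or not $i\in P$.

\begin{claim}\label{clm:truth}
Truthtelling is strictly dominant for every agent in $P$.
\end{claim}
\begin{proof}
Fix $i\in P$, her type $a$, a lie $b$, and the other declarations. Let $Q_a,Q_b$ be the distributions of $s_0$ under her two declarations. Let $W(s_0,b)\in[-1,1]$ be the expectation of $u_i$ given $s_0$ and the declaration $b$. Then $W(s_0,a)\ge W(s_0,b)+v_i\epsilon$ for all $s_0$. By Lemma~\ref{lem:dp},
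$$\E_{Q_a}W(s_0,a)-\E_{Q_b}W(s_0,b)\ge v_i\epsilon-\|Q_a-Q_b\|_1\ge v_i\epsilon-\epsilon/2>v_i\epsilon/4.$$
The lie saves at most $v_i\epsilon/4$ in information cost.
\end{proof}

\begin{claim}\label{clm:acc}
The error of $M$ is at most $2(n-|P|)+8\ln|S|/\epsilon+n\kappa(P,\epsilon)$.
\end{claim}
\begin{proof}
Whatever the agents outside $P$ declare, $|f(t,s)-f(t',s)|\le n-|P|$ for all $s$. By Theorem~\ref{thm:exp}, the expected regret of $s_0$ at $t$ is at most $2(n-|P|)+8\ln|S|/\epsilon$. We have $s\ne s_0$ with probability at most $\kappa(P,\epsilon)$, and in that event we lose at most $n$ more.
\end{proof}

Every mechanism has error at most $n$, which covers the pairs $(P,\epsilon)$ with no deterring distribution. So every objective can be implemented with error $O(\Lambda)$.

\subsection{From a Utility Gap to a Large Margin}

Let $r_i(a,s)$ be an optimal reaction of type $a$ to $s$. Following~\cite{NOS}, the utilities have \emph{gap} $g\in(0,1]$ if for every $i$ and every ordered pair $a\ne b$ there is an $s$ with
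$$u_i(a,s,r_i(a,s))\ge u_i(a,s,r_i(b,s))+g.$$

\begin{lemma}\label{lem:margin}
If $u_i$ has gap $g$, then some $p\in\Delta(S)$ has $\gamma_i(p)\ge g/(2|T|-2)$.
\end{lemma}
\begin{proof}
Consider the finite zero-sum game in which the designer picks an alternative and a map from $T$ to $R$, the opponent picks an ordered pair $y\ne z$ of types, and the designer wins the loss of type $y$ from declaring $z$. The designer's mixed strategies induce exactly the pairs $(p,\rho)$. By the minimax theorem, it suffices to find, for each distribution $\lambda$ on ordered pairs, a pair $(p,\rho)$ whose average loss is at least $g/(2|T|-2)$. By continuity we may assume that $\lambda_{yz}>0$ for all $y\ne z$.

\paragraph{Choosing two types}
Consider the continuous-time Markov chain on $T$ with rates $\lambda_{yz}$. Let $\pi>0$ be its stationary distribution, so that $\sum_z\pi_y\lambda_{yz}=\sum_z\pi_z\lambda_{zy}$ for all $y$. Define conductances $C_{yz}=(\pi_y\lambda_{yz}+\pi_z\lambda_{zy})/2$. By Theorem~\ref{thm:foster},
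$$\sum_{(a,b)}\lambda_{ab}\,\pi_a\Res(a,b)=2|T|-2.$$
As $\lambda$ is a distribution, some ordered pair $(a,b)$ has $\pi_a\Res(a,b)\le2|T|-2$. Fix this pair.

Let $h(y)\in[0,1]$ be the probability that the chain started at $y$ visits $a$ before $b$, and put
$$J(y)=\sum_z\lambda_{yz}(h(y)-h(z)).$$
Then $h(a)=1$, $h(b)=0$, and $J(b)\le0$. Conditioning on the first jump gives $J(y)=0$ for $y\notin\{a,b\}$. By stationarity, $\sum_{y,z}\pi_y\lambda_{yz}h(y)^2=\sum_{y,z}\pi_y\lambda_{yz}h(z)^2$. Hence
$$\pi_aJ(a)=\sum_y\pi_yh(y)J(y)=\frac12\sum_{y,z}\pi_y\lambda_{yz}(h(y)-h(z))^2=\sum_{\{y,z\}}C_{yz}(h(y)-h(z))^2\ge\frac1{\Res(a,b)}.$$
It follows that $J(a)\ge1/(2|T|-2)$.

\paragraph{Choosing the menu}
Let $p$ be concentrated on the alternative $s$ that the gap provides for $(a,b)$. On a declaration $y$, impose $r_i(a,s)$ with probability $h(y)$ and $r_i(b,s)$ otherwise. Put
$$\omega(y)=u_i(y,s,r_i(a,s))-u_i(y,s,r_i(b,s)),$$
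so that $\omega(a)\ge g$ and $\omega(b)\le0$. Type $y$ loses $\omega(y)(h(y)-h(z))$ by declaring $z$. The average loss is therefore
$$\sum_y\omega(y)J(y)=\omega(a)J(a)+\omega(b)J(b)\ge\frac g{2|T|-2}.\qedhere$$
\end{proof}

Suppose that there are at most $d$ different utility functions. By Observation~\ref{obs:mix}, the average of their distributions from Lemma~\ref{lem:margin} has margin at least $g/(2d|T|)$ for every agent. The uniform distribution with optimal reactions has margin at least $g/|S|$, as in~\cite{NOS}. So some $p^*$ has margin at least $g/(2D)$ for every agent.

Given a threshold $v\ge1$, set
$$P=\{i:v_i\le v\},\qquad \epsilon=\sqrt{\frac{g\ln|S|}{2nvD}},\qquad\delta=\frac{2Dv\epsilon}g=\frac{\ln|S|}{n\epsilon}.$$
If $\delta\le1$, let $p^{s_0}$ keep $s_0$ with probability $1-\delta$ and draw from $p^*$ otherwise. Its margin is at least $v\epsilon$ for every agent. Claims~\ref{clm:truth} and~\ref{clm:acc} then hold with $\delta$ in place of $\kappa$, and we obtain:

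\begin{theorem}\label{thm:upper}
Suppose that the agents have at most $d$ different utility functions, with gap $g$, and let $D=\min\{|S|,d|T|\}$. Let $f$ be any objective and let $1\le v\le gn/(2D\ln|S|)$. There is a direct mechanism, designed without knowledge of the individual valuations, in which truthtelling is strictly dominant for all agents with $v_i\le v$, and whose error is at most
$$2k(v)+13\sqrt{nvD\ln|S|/g}.$$
\end{theorem}

For larger $v$ the error bound exceeds $n$ and holds trivially. This proves the upper bound in~(\ref{eq:new}). Reactions need to be restricted only in the branch of probability $\delta$. Unlike in~\cite{NOS}, a truthful agent may be given a suboptimal reaction in that branch.

\section{Matching Lower Bounds}

\subsection{From Mechanisms to Menus}

Fix any mechanism $M$, and write $\epsilon=\epsilon(M)$. Agent $i$ \emph{confuses} two distinct types if some message is plausible for both. An agent who does not confuse them must be deterred on every input:

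\begin{lemma}\label{lem:extract}
If $\epsilon>2$, every agent confuses every pair of types. Suppose that $0<\epsilon\le2$. Let $p$ be the distribution of $s$ on an input $x$, and suppose that on all neighbors of $x$ the distribution is within $\ell_1$-distance $\zeta$ of $p$. Then every agent $i$ has a menu $\rho$ with
$$L_i(p,\rho;a,b)\ge v_i\epsilon-2\zeta$$
for all ordered pairs $a\ne b$ that she does not confuse.
\end{lemma}
\begin{proof}
Hold $x_{-i}$ fixed and omit it from the notation. Let $x^a\in X_i$ maximize $U_i(a,\cdot)$. Any message $y$ with $U_i(a,y)>U_i(a,x^a)-v_i\epsilon$ is plausible for $a$. Indeed, give $y$ cost $0$ and all other messages cost $\min\{v_i\epsilon,3\}$. Then $y$ is the unique best reply to $x_{-i}$, and so it is undominated. If $\epsilon>2$, this applies to every message.

Now let $0<\epsilon\le2$. The message $x^b$ is plausible for $b$. If $i$ does not confuse $a$ and $b$, then it is not plausible for $a$, and so
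$$U_i(a,x^a)-U_i(a,x^b)\ge v_i\epsilon.$$
Let $p^b$ be the distribution of $s$ when she sends $x^b$. Let $\rho(\cdot\mid b,s)$ be the conditional distribution of the reaction that type $b$ then takes (arbitrary if $p^b(s)=0$). Type $a$ can copy this behavior, so
$$U_i(a,x^b)\ge\sum_{s,r}p^b(s)\rho(r\mid b,s)u_i(a,s,r),$$
with equality for $b=a$. Replacing $p^a$ and $p^b$ by $p$ changes each sum by at most $\zeta$.
\end{proof}

\subsection{A Hard Objective}

We build one objective that is hard for all utility functions. Take positive integers $m\le\ell$ and $B$ with $4B\ell\le n$. Assign words $w_s\in\{\pm1\}^\ell$ to the alternatives so that both constant words occur, and all $2^m$ patterns occur in the first $m$ coordinates.

Arrange $4B\ell$ of the agents in $\ell$ columns, each consisting of $2B$ couples. A couple \emph{matches} if its two members have the same type. Let $y_j(t)$ be the number of matching couples in column $j$, minus $B$, and define
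$$f(t,s)=B\ell+\langle y(t),w_s\rangle.$$
This is an objective, and $\min_tf(t,s)=0$ for all $s$, as assumed in~\cite{NOS}. Let $E$ be the error of $M$ for $f$.

\begin{claim}\label{clm:confuse}
At most $4E+2\ell$ members of couples confuse some pair of types. If $\epsilon>2$, then $E\ge B\ell$.
\end{claim}
\begin{proof}
Call a couple \emph{hidden} if one of its members confuses some pair $a,b$. Give her partner type $a$. Then the same two messages are plausible both when the couple matches and when it does not.

Suppose that column $j$ has $k_j$ hidden couples. Let $h_j=\lfloor k_j/2\rfloor$ and select $2h_j$ of them. Fix the types of the other $2B-2h_j$ couples so that exactly half of them match. Letting all selected couples match, or none, gives type vectors with $y=h$ and $y=-h$ that share a plausible input. For each alternative, the regrets at these two vectors sum to $2\sum_jh_j$, because both constant words occur. Hence $E\ge\sum_jh_j$, and $\sum_jk_j\le2E+\ell$. If $\epsilon>2$, then $h_j=B$ for all $j$ by Lemma~\ref{lem:extract}.
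\end{proof}

The next claim is the usual hypercube argument of Assouad, applied to differential privacy. We read $1/0$ as $\infty$.

\begin{claim}\label{clm:noise}
If $\epsilon\le2$, then $E\ge e^{-6}m\cdot\min\{B,\lceil1/\epsilon\rceil\}$.
\end{claim}
\begin{proof}
Let $h=\min\{B,\lceil1/\epsilon\rceil\}$, so that $2h\epsilon\le6$. Fix a plausible message for each agent and type. For $\sigma\in\{\pm1\}^m$ choose a type vector with $y=(h\sigma,0,\ldots,0)$, in such a way that flipping one sign changes $2h$ types. The regret of $s$ at this vector is $2h\,|\{j\le m:w_s(j)\ne\sigma_j\}|$. If $\sigma$ and $\sigma'$ differ only in coordinate $j$, then privacy gives
$$\Pr\nolimits_\sigma[w_s(j)\ne\sigma_j]+\Pr\nolimits_{\sigma'}[w_s(j)\ne\sigma'_j]\ge e^{-2h\epsilon}\ge e^{-6}.$$
Averaging over $\sigma$ and summing over $j$ yields $E\ge e^{-6}hm$.
\end{proof}

\begin{theorem}\label{thm:char}
For all utility functions $u_1,\ldots,u_n$ and valuations $v_1,\ldots,v_n\ge1$, every objective has a direct mechanism with error $O(\Lambda)$, and there is an objective for which every mechanism has error $\Omega(\Lambda)$. Both constants are universal.
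\end{theorem}
\begin{proof}
The upper bound follows from Claim~\ref{clm:acc}. For the lower bound let $m_0=\lfloor\log_2|S|\rfloor$.

If $n<52m_0$, take $B=1$ and $\ell=m=\min\{m_0,\lfloor n/4\rfloor\}\ge n/52$. Claims~\ref{clm:confuse} and~\ref{clm:noise} give $E\ge e^{-6}m=\Omega(n)$, which suffices since $\Lambda\le n$.

Otherwise take $m=m_0$, $\ell=13m$, and $B=\lfloor n/(52m)\rfloor$. Then $Bm\ge n/104$, and fewer than $52m$ agents are in no couple. Choose the last $12m$ coordinates of the words at pairwise Hamming distance at least $3m$, by the greedy Gilbert--Varshamov procedure started from the two constant words. This is possible because, by Hoeffding's inequality, each chosen word excludes at most a fraction $e^{-3m/2}$ of the candidates, while $|S|<2^{m+1}<e^{3m/2}$. Fill in the first $m$ coordinates so that those two words remain constant and all patterns occur.

If $E\ge e^{-6}Bm$ we are done, so assume otherwise. Claim~\ref{clm:confuse} gives $\epsilon\le2$. Claim~\ref{clm:noise} then gives $\epsilon>0$ and $m\lceil1/\epsilon\rceil\le e^6E$. Thus
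$$m=O(E)\qquad\mbox{and}\qquad\ln|S|/\epsilon=O(E).$$
Let $P$ be the set of agents who confuse no pair. By Claim~\ref{clm:confuse}, $n-|P|\le4E+78m=O(E)$.

Fix any $s_0$, a type vector with $y=Bw_{s_0}$, and a plausible input for it. Let $p$ be the resulting distribution of $s$. Every other alternative has regret at least $6Bm$, so
$$1-p(s_0)\le\frac E{6Bm}<\frac1{28}.$$
By Lemma~\ref{lem:dp} we may apply Lemma~\ref{lem:extract} with $\zeta=\epsilon/4$. It gives $\gamma_i(p)\ge v_i\epsilon/2$ for all $i\in P$. Since $s_0$ was arbitrary, $n\kappa(P,\epsilon/2)\le nE/(6Bm)\le18E$. All three terms of~(\ref{eq:Lambda}) are therefore $O(E)$ at $(P,\epsilon/2)$.
\end{proof}

\begin{note}
In general the mechanism of Theorem~\ref{thm:char} is tailored to the bounds $v_i$. If the agents share a utility function, then being deterring depends only on $\max_{i\in P}v_i$, and the designer again needs to know only a threshold.
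\end{note}

\subsection{Hard Utility Functions}

It remains to find utilities with gap $g$ for which $\Lambda$ is as large as~(\ref{eq:new}). Let $1\le d\le n$ and $T=R=\{0,\ldots,|T|-1\}$. Put
$$N=\min\{|T|,|S|\}-1,\qquad d'=\min\{d,\lfloor(|S|-1)/N\rfloor\}.$$
Then $d'N\ge D/4$ and $d'\le\min\{n,D\}$. Fix an alternative $s_0$, disjoint sets $S_1,\ldots,S_{d'}\subseteq S\setminus\{s_0\}$ of size $N$, and surjections $\sigma_j:T\setminus\{0\}\to S_j$.

Order the agents so that $v_1\ge\cdots\ge v_n$, and deal them cyclically into $d'$ classes. An agent receives $g$ for her \emph{correct} reaction and $0$ for any other. In class $j$, the correct reaction of a type $a\ne0$ to the alternative $\sigma_j(a)$ is $a$. In all other cases the correct reaction is $0$. Of any two distinct types at least one, say $a$, is nonzero, and their correct reactions differ at $\sigma_j(a)$. So the gap is $g$.

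\begin{claim}\label{clm:hard}
For these utilities, $\Lambda=\Omega\bigl(\min\{n,\ \min_{v\ge1}[k(v)+\sqrt{nvD\ln|S|/g}\,]\}\bigr)$.
\end{claim}
\begin{proof}
In class $j$, types $0$ and $a$ have identical utilities except at $\sigma_j(a)$. For an agent $i$ of this class and any menu, it follows that
$$L_i(p,\rho;a,0)+L_i(p,\rho;0,a)\le2g\,p(\sigma_j(a)).$$
Hence $\gamma_i(p)\le g\,p(s)$ for every $s\in S_j$.

Fix $P$ and $\epsilon$, and put $z=n-|P|$. If $z>n/4$, or if no deterring distribution exists, the bracket in~(\ref{eq:Lambda}) is at least $n/4$. Otherwise let $K=\max\{d',4z\}\le n$ and $v=v_K$. Each class has at least $\lfloor K/d'\rfloor\ge K/(2d')$ members among the first $K$ agents. So at most $2zd'/K\le d'/2$ classes have no member of $P$ among them. For each remaining class $j$, a deterring distribution gives probability at least $v\epsilon/g$ to every element of $S_j$. Thus
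$$\kappa(P,\epsilon)\ge\frac{d'N}2\cdot\frac{v\epsilon}g\ge\frac{Dv\epsilon}{8g}.$$
By the AM--GM inequality, the bracket is at least $z+\sqrt{nvD\ln|S|/(2g)}$. Finally, $k(v)<K\le4z+\sqrt{nD}$, which is at most a constant times this quantity.
\end{proof}

When $|S|\ge|T|$, the first paragraph of the proof gives $\gamma_i(p)\le g/(|T|-1)$ for all $p$. So Lemma~\ref{lem:margin} is tight within a factor of two. Combining Claim~\ref{clm:hard} with Theorem~\ref{thm:char}, we get:

\begin{theorem}\label{thm:tight}
For all $n\ge4$, $|S|,|T|\ge2$, $1\le d\le n$, $g\in(0,1]$, and $v_1,\ldots,v_n\ge1$, there are an objective and at most $d$ utility functions with gap $g$ for which every mechanism has error
$$\Omega\Bigl(\min\Bigl\{n,\ \min_{v\ge1}\Bigl[k(v)+\sqrt{nvD\ln|S|/g}\,\Bigr]\Bigr\}\Bigr).$$
\end{theorem}

Taking all valuations equal to $n^\alpha$ shows that our bound for admissible populations is optimal.

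\begin{note}
Fix $S$, $T$, and $g$, and suppose only that $\frac1n\sum_iv_i^\tau=O(1)$ for some $\tau>0$. Then $k(v)=O(n/v^\tau)$, and the threshold $v=n^{1/(2\tau+1)}$ gives error $O(n^{(\tau+1)/(2\tau+1)})$. This is optimal: apply Theorem~\ref{thm:tight} with $\lfloor n/v^\tau\rfloor$ valuations equal to $v$ and the rest equal to $1$. For a bounded mean the optimal order is thus $n^{2/3}$, whereas the threshold used in~\cite{NOS} leads to the exponent $3/4$.
\end{note}

\section{Additive Objectives}

We now fix a common utility function $u$ and an objective $f(t,s)=\sum_i\phi(t_i,s)$, where $\phi:T\times S\to[0,1]$. All valuations equal $v$, where $8\le v\le n$. In this section $n$ is large, and constants may depend on $u$ and $\phi$.

\paragraph{Which Types Must Be Told Apart}
Write $\phi_s$ for the vector $\phi(\cdot,s)$. Call $s$ \emph{essential} if for some $\xi\in\mathbb R_{>0}^T$ we have $\langle\xi,\phi_s\rangle>\langle\xi,\phi_{s'}\rangle$ whenever $\phi_{s'}\ne\phi_s$. Its \emph{tie class} is then $\{s':\phi_{s'}=\phi_s\}$. The points $\xi$ with a unique maximizing vector are dense, so every $\xi\ge0$ has an essential maximizer. A pair of types $a,b$ is \emph{relevant} if $\phi(a,s)-\phi(b,s)$ is not the same for all essential $s$.

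If no pair is relevant, the ranking of the essential alternatives does not depend on $t$, and a constant mechanism has error zero. Assume from now on that some pair is relevant. Since irrelevance is an equivalence relation, every type then belongs to a relevant pair.

\paragraph{Which Types Can Be Told Apart}
Let $\bar u_a(s,r)=u(a,s,r)-\frac1{|R|}\sum_{r'}u(a,s,r')$. A set $A\subseteq S$ \emph{separates} $a$ and $b$ if there is no $\mu\in[0,1]$ with $\mu\bar u_a=(1-\mu)\bar u_b$ on $A\times R$. Call $A$ \emph{sufficient} if it separates every relevant pair. Supersets of sufficient sets are sufficient.

\begin{claim}\label{clm:addup}
If $S$ is sufficient, some mechanism has error $O(\sqrt{nv})$. If every tie class is sufficient, some mechanism has error $O(v)$.
\end{claim}
\begin{proof}
For a sufficient set $A$ we use a spherical scoring rule. The restriction of $\bar u_a$ to $A\times R$ is nonzero. Write it as $\nu_ae_a$, where $\nu_a>0$ and $e_a$ is a Euclidean unit vector. Take $s$ uniform in $A$ and $\rho(r\mid a,s)=(1+e_a(s,r))/|R|$. Type $a$ then loses
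$$\frac{\nu_a(1-\langle e_a,e_b\rangle)}{|A||R|}$$
by declaring $b$. For relevant pairs $e_a\ne e_b$, so these losses are at least a constant $\gamma>0$.

Run the generic construction with $s_0$ restricted to the essential alternatives. For the first assertion, take $\delta=\sqrt{v/n}$ and $\epsilon=\gamma\delta/v$. Keep $s_0$ with probability $1-\delta$, and otherwise use the lottery above with $A=S$. For the second, take $\epsilon=\gamma/v$ and always use the lottery on the tie class of $s_0$.

By the proof of Claim~\ref{clm:truth}, lies between relevant pairs are strictly dominated. Any other lie shifts the scores of all essential alternatives equally, and so does not change the distribution of $s_0$. The errors are therefore $O(1/\epsilon+\delta n)$ and $O(1/\epsilon)$, respectively.
\end{proof}

\begin{claim}\label{clm:addlow}
Every mechanism has error $E=\Omega(v)$. If some tie class is not sufficient, then $E=\Omega(\sqrt{nv})$. If $S$ is not sufficient, then $E=\Omega(n)$.
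\end{claim}
\begin{proof}
Let $\epsilon=\epsilon(M)$, and let $a,b$ be any relevant pair. Some $\xi>0$ has two essential maximizers $s_1,s_2$ with
$$\theta=\bigl(\phi(a,s_1)-\phi(b,s_1)\bigr)-\bigl(\phi(a,s_2)-\phi(b,s_2)\bigr)>0.$$
Otherwise the value of $\phi(a,s)-\phi(b,s)$ at the essential maximizers would be a well-defined, locally constant function of $\xi$. It would then be constant on the orthant, contrary to relevance.

Scale $\xi$ to have sum $1$, and take a histogram $H$ of $n$ types with $\|H-n\xi\|_1\le|T|$. Let $h_0=\min\{H_a,H_b\}=\Omega(n)$. For $h\le h_0$, obtain $t^+$ from $H$ by changing $h$ types from $b$ to $a$, and $t^-$ by changing $h$ types from $a$ to $b$. For every $s$, the regrets at $t^+$ and $t^-$ sum to at least
\begin{equation}\label{eq:kink}
\theta h+\langle H,\phi_{s_1}+\phi_{s_2}-2\phi_s\rangle\ge\theta h-2|T|.
\end{equation}
If $\epsilon=0$, or if all agents confuse $a$ and $b$, then $t^+$ and $t^-$ have plausible inputs with the same outcome distribution. Taking $h=h_0$ gives $E=\Omega(n)$, which implies all three bounds.

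So assume that $\epsilon>0$, and that for every relevant pair some agent does not confuse it. Lemmas~\ref{lem:dp} and~\ref{lem:extract} then show that $\epsilon\le2$ and that, for the outcome distribution $p$ on any input, some menu satisfies
$$L(p,\rho;a,b),\ L(p,\rho;b,a)\ \ge\ (v-4)\epsilon\ \ge\ v\epsilon/2.$$
Losses are at most $2$, so $\epsilon\le4/v$. The vectors $t^\pm$ differ in $2h$ entries, so privacy and~(\ref{eq:kink}) give $2E\ge e^{-2h\epsilon}(\theta h-2|T|)$. With $h=\min\{h_0,\lceil1/\epsilon+4|T|/\theta\rceil\}$ we get
\begin{equation}\label{eq:noise}
E=\Omega(\min\{n,1/\epsilon\}),
\end{equation}
which proves the first assertion.

Next suppose that $A$ fails to separate the relevant pair $a,b$, with coefficient $\mu$. In the sum $\mu L(p,\rho;a,b)+(1-\mu)L(p,\rho;b,a)$, each $s\in A$ contributes zero, and each other $s$ contributes at most $2p(s)$. Hence $p(S\setminus A)\ge v\epsilon/4$ on every input. For $A=S$ this is impossible, which proves the third assertion. If $A$ is a tie class, round a multiple of its witness $\xi$ to a histogram of $n$ types. There every alternative outside $A$ has regret $\Omega(n)$, so $E=\Omega(nv\epsilon)$. Together with~(\ref{eq:noise}), this gives $E=\Omega(\sqrt{nv})$.
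\end{proof}

\begin{theorem}\label{thm:additive}
Fix $u$ and $\phi$, and let all valuations equal $v\in[8,n]$. If no pair of types is relevant, the optimal error is zero. Otherwise, for large $n$, it is
\begin{itemize}
\item $\Theta(v)$, if every tie class is sufficient;
\item $\Theta(\sqrt{nv})$, if $S$ is sufficient but some tie class is not;
\item $\Theta(n)$, if $S$ is not sufficient.
\end{itemize}
\end{theorem}

The magazine poll of~\cite{NOS} is of the first kind, since an agent can be handed the magazine she names whatever the outcome. Any nontrivial problem with only one reaction is of the third kind.

\subsection{Example: Pricing a Digital Good}

\begin{example}[\cite{NOS}]
For a fixed $q\ge2$, let $T=\{0,\frac1q,\ldots,1\}$ be the values and $S=\{\frac1q,\ldots,1\}$ the prices. An agent with value $a$ receives $a-s+\frac1{2q}$ if she buys at price $s$, and $0$ if she does not. The objective is given by $\phi(a,s)=s$ for $a\ge s$, and $\phi(a,s)=0$ otherwise.
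\end{example}

Each price is the unique optimum when nearly all agents have that value. So every price is essential and is alone in its tie class. The set $S$ is sufficient, because values $a<b$ have opposite strict preferences at price $b$. The values $0$ and $1-\frac1q$ form a relevant pair, as a comparison of the prices $1-\frac1q$ and $1$ shows. Both strictly prefer not to buy at price $1$, so the tie class $\{1\}$ does not separate them.

By Theorem~\ref{thm:additive}, with valuations $n^\alpha$ and $0<\alpha<1$, the optimal error for this problem is $\Theta(n^{(1+\alpha)/2})$.

\appendix

\section{Omitted Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:dp}}

Since $p'\ge e^{-\epsilon}p$, we have $\|p-p'\|_1=2\sum_s\max\{p(s)-p'(s),0\}\le2(1-e^{-\epsilon})\le2\epsilon$. For $\epsilon\le2$ we have $|p(s)-p'(s)|\le(e^\epsilon-1)p(s)\le3.5\,\epsilon\,p(s)$. The alternatives other than $s_0$ therefore contribute at most $3.5\,\epsilon(1-p(s_0))$ to the distance. Both distributions sum to one, so $s_0$ contributes at most as much again.\qed

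\subsection{Proof of Theorem~\ref{thm:exp}}

Changing one type multiplies each weight $\exp(\epsilon f(t,s)/2)$, and hence their sum $Z$, by a factor in $[e^{-\epsilon/2},e^{\epsilon/2}]$. This gives privacy. The entropy of the output is $\ln Z-\frac\epsilon2\E f(t,s)$, and it is at most $\ln|S|$. The accuracy bound follows because $\ln Z\ge\frac\epsilon2\max_sf(t,s)$.\qed

\end{document}
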